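\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Exact Rates and Error Distributions of the Euler Scheme for Fractional Stochastic Delay Differential Equations with Non-smooth Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Euler-Maruyama scheme for multidimensional stochastic delay differential equations with additive fractional noise of index $H\in(0,1)$. For an $\alpha$-H\"older drift with $\alpha>1-1/(2H)$ we prove strong convergence of order $\min\{\frac12+\alpha H,1\}$, with no loss in the exponent. An explicit correction of the scheme has order $\frac12+\alpha H$. In particular, the order $H+\frac12$ conjectured by Sauri for smooth drifts holds in the rough case for every Lipschitz drift. For Lipschitz drifts and all $H$ we also obtain a stable functional limit theorem at this order. Finally, we show that, apart from trivial equations, no method based on adaptively chosen values of the noise does better. The order $\frac12+\alpha H$ is optimal for $0<\alpha<1$ as well.
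\end{abstract}

\section{Introduction}

\subsection*{Overview}

Let $B$ be a $d$-dimensional fractional Brownian motion (fBm) with index $H\in(0,1)$, and let $\eta$ be a finite signed measure on $[0,\tau]$, $\tau>0$. We consider the stochastic delay differential equation (SDDE)
\begin{equation}\label{SDDE}
X_t=x_0(0)+\int_0^t\int_{[0,\tau]}b(X_{s-r})\eta(\dd r)\dd s+B_t,\quad t\ge0,\qquad X=x_0\text{ on }[-\tau,0],
\end{equation}
and its Euler scheme $X^n$ with step $\Delta_n=\tau/n$. For $d=1$, Sauri \cite{Sauri} proved that
\[
\sup_{t\le T}\E(|X_t-X^n_t|^p)^{1/p}\le C\Delta_n^{\min\{H+\frac12,3H,1\}},
\]
assuming three bounded derivatives of $b$ if $H<1/2$ and two if $H\ge1/2$. For $H\ge1/2$ that paper also contains limit theorems at the scale $\Delta_n$, and the bound $\Delta_n^{H+1/2}$ when $\eta$ has a Lipschitz density. It conjectures that $H+\frac12$ is the optimal order for $\mathcal C^\infty$ drifts and suggests a limit theorem in the rough case. Both statements are reported there to hold for linear $b$.

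Here we prove both, and we need only that $b$ be Lipschitz. We also find the optimal order for H\"older drifts.

\subsection*{Related work}

The sharpest earlier results that we know of concern equations without delay, $\eta=\delta_0$. For smooth drifts and $H<1/2$, Liu \cite{Liu} obtained the order $H+\frac12$ and the asymptotic error distribution, through an expansion of order larger than $1/(2H)$. For bounded $\alpha$-H\"older drifts with $\alpha>1-1/(2H)$, Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} proved the order $\min\{\frac12+\alpha H,1\}-\varepsilon$ by stochastic sewing. For unbounded Lipschitz drifts, Moritoki \cite{Mor} recently obtained the order $1$ if $H>1/2$ and $H+\frac12-\varepsilon$ if $H\le1/2$. Error distributions in the semimartingale setting are studied in \cite{DGL} for irregular drifts and in \cite{Hir} for additive noise.

Regarding lower bounds, Neuenkirch \cite{Neu} treated scalar equations with smooth coefficients, $H>1/2$ and equidistant sampling. He showed that the order $H+\frac12$ is optimal under a non-degeneracy condition, and expected this to be so whenever the minimal error is not zero. For Brownian noise and H\"older drifts, Ellinger, M\"uller-Gronbach and Yaroslavtseva \cite{EMY} used Weierstrass functions to show that the order $(1+\alpha)/2$ cannot be improved. The underlying quadrature problem was studied by Altmeyer. The paper \cite{Alt1} gives $L^2$ bounds for Riemann sums that apply to fBm, and \cite{Alt2} gives central limit theorems for Sobolev functions of semimartingales, together with the efficiency of the trapezoidal rule.

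\subsection*{Main contributions}

We work in any dimension and with any $\eta$, and we allow $b$ to be unbounded.
\begin{enumerate}
\item For $\alpha$-H\"older drifts with $\alpha>1-1/(2H)$, the Euler scheme has order $\min\{\frac12+\alpha H,1\}$ in the uniform norm. This removes the term $3H$ and the smoothness assumptions from \cite{Sauri}. For $\eta=\delta_0$ it removes the $\varepsilon$ from \cite{BDG,Mor}. A corrected scheme has order $\frac12+\alpha H$.
\item For Lipschitz drifts and every $H\in(0,1)$, the error, centred by an explicit term of size $\mathrm O(\Delta_n)$ and divided by $\Delta_n^{H+1/2}$, converges stably.
\item For Lipschitz drifts, either $X_t-B_t$ is deterministic, or the smallest error attainable with $N$ adaptively chosen values of $B$ is of exact order $N^{-H-1/2}$. Among methods that use the grid values, the corrected scheme attains the best asymptotic constant, and so does the Euler scheme if $H<1/2$. For $0<\alpha<1$ there is an $\alpha$-H\"older drift whose smallest error is of exact order $N^{-1/2-\alpha H}$.
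\end{enumerate}

The main observation is the following. Take the error of the trapezoidal rule for $\int f(B_s)\dd s$ on one cell, and condition it on the information available $k$ cells earlier. The result decays like $k^{\alpha H-2}$, which is summable for all $H<1$ and $\alpha\le1$. The cell errors therefore behave like martingale differences, and no Taylor expansion of $b$ is needed.

Several tools are borrowed. The martingale decomposition goes back to McLeish \cite{McL}. Conditional Gaussian smoothing and the removal of the drift by Girsanov's theorem are used much as in \cite{BDG}; see also \cite{NO}. The stability argument follows the averaging method of Davie \cite{Davie} and of Catellier and Gubinelli \cite{CG}. Bump functions are a classical device for lower bounds \cite{Ritter}, and the use of a Weierstrass drift comes from \cite{EMY}.

\subsection*{Structure of the paper}

Section 2 fixes the notation and collects some tools. The schemes and the main results are stated in Section 3. All proofs are in Section 4.

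\section{Preliminaries and basic results}

\subsection{Notation, stable convergence and fractional Brownian motion}

We work on a complete probability space $(\Omega,\F,\PP)$ and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The horizon $T$ is arbitrary, so we take it to be a multiple of $\tau$. Let $\mathcal C=\mathcal C([0,T];\R^d)$, with uniform norm $|\cdot|_\infty$. For a function $f$ on $\R^d$ or on $[0,T]$ and $a\in[0,1]$, put
\[
[f]_a=\sup_{u\ne v}\frac{|f(u)-f(v)|}{|u-v|^a}.
\]
Thus $[f]_0<\infty$ means that $f$ is bounded. The same seminorm on $[s,t]$ is written $[f]_{a,[s,t]}$.

Set $t_i=i\Delta_n$ and $\T(s)=\lfloor s/\Delta_n\rfloor\Delta_n$. The intervals $[t_i,t_{i+1}]$ are called cells, and $\bar y$ is the piecewise linear interpolation of a path $y$ at the points $t_i$. For $y\in\mathcal C$ with $y_0=0$ we write
\[
(\eta*y)_t=\int_{[0,\tau]}y_{(t-r)^+}\,\eta(\dd r).
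\]
Random elements $\Xi^n$ of $\mathcal C$ converge \emph{stably} to $\Xi$, defined on an extension of the space, if $\E[\xi\Phi(\Xi^n)]\to\E[\xi\Phi(\Xi)]$ for all bounded $\F$-measurable $\xi$ and all bounded Lipschitz $\Phi:\mathcal C\to\R$.

Let $\beta=H-\frac12$. We use the representation
\[
B_t=c_H\int_{\R}[(t-u)_+^\beta-(-u)_+^\beta]\dd W_u,
\]
where $W$ is a two-sided Wiener process in $\R^d$ and $c_H$ is such that $B_1$ is standard normal. Let $(\F_t)$ be the augmented filtration generated by the increments of $W$. For $0\le u<r$ put $m_u(r)=\E[B_r|\F_u]$. Then $B_r-m_u(r)$ is independent of $\F_u$, and it is normal with covariance $\varsigma(r-u)^2I$, where $\varsigma(t)=c_Ht^H/\sqrt{2H}$. The process $m_u$ has a smooth version on $(u,\infty)$, whose $k$th derivative is a multiple of $\int_{-\infty}^u(r-v)^{\beta-k}\dd W_v$. Hence
\begin{equation}\label{mder}
\|m_u^{(k)}(r)\|_p\le C_p(r-u)^{H-k},\qquad k=1,2.
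\end{equation}

Let $P_\sigma f(z)=\E f(z+\sigma B_1)$. If $f$ is Borel and $\partial^k$ is any partial derivative of order $k\ge1$ in the variables $(\sigma,z)$, then
\begin{equation}\label{heat}
|\partial^kP_\sigma f(z)|\le C_k[f]_a\,\sigma^{a-k},\qquad a\in[0,1],\ \sigma>0.
\end{equation}
Indeed, the derivatives of the Gaussian kernel have integral zero, so one can subtract $f(z)$ from $f$ and rescale.

\subsection{A maximal inequality}

The following is a variant of the mixingale inequality of \cite{McL}. A proof is included in Subsection \ref{sec:fund}.

\begin{lemma}\label{mix}
Let $p\ge2$, let $(\mathcal H_i)_{i\ge0}$ be a filtration, and let $\xi_i\in L^p$ be $\mathcal H_{i+1}$-measurable for $0\le i<m$. Suppose that $\|\E[\xi_i|\mathcal H_{i-k}]\|_p\le a_k$ for $1\le k\le i$. Then, for every integer $K\ge1$,
\[
\Big\|\max_{j\le m}\Big|\sum_{i<j}\xi_i\Big|\Big\|_p\le C_pK\Big(\sum_{i<m}\|\xi_i\|_p^2\Big)^{1/2}+C_p\sqrt m\sum_{K\le k<m}a_k.
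\]
\end{lemma}

\subsection{Sampling rules}

An \emph{$N$-point sampling rule} is a sequence $u_1,\dots,u_N\in[0,T]$ in which $u_1$ is deterministic and $u_{j+1}$ is a Borel function of $B_{u_1},\dots,B_{u_j}$. It generates the $\sigma$-field $\G=\sigma(B_{u_1},\dots,B_{u_N})$. We will use the following standard fact (see \cite{TWW}).
\begin{itemize}
\item[(G)] Let $\Theta$ be a random vector that is jointly Gaussian with $B$. The law of $(B,\Theta)$ given $\G$ is obtained by computing the Gaussian law of $(B,\Theta)$ given $B|_S$ for a deterministic finite set $S$, and then substituting $S=\{u_1,\dots,u_N\}$.
\end{itemize}
It follows by induction, since $u_{j+1}$ is constant given the first $j$ observations.

We call a sequence $(\G_n)$ \emph{grid-based} if $\G_n$ is generated by a rule that visits all the points $t_i\in[0,T]$ and then $\mathrm o(n)$ further points (possibly none).

\section{The Euler-Maruyama method}

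Our standing assumption is the following.
\begin{itemize}
\item[($\mathrm A_\alpha$)] $\alpha\in[0,1]$ and $\alpha>1-\frac1{2H}$. The drift $b:\R^d\to\R^d$ is Borel with $[b]_\alpha<\infty$. The initial segment $x_0$ is deterministic, and $g:=b\circ x_0$ is Lipschitz.
\end{itemize}
The condition on $g$ holds if $b$ and $x_0$ are Lipschitz. It also holds if $x_0$ is constant, so it is no restriction when $\eta=\delta_0$. For $H<1/2$ all $\alpha\in[0,1]$ are allowed, and so are all bounded measurable drifts. We sometimes refer to the smoothness condition
\begin{itemize}
\item[(S)] $\eta$ has a density of bounded variation, and $g'$ has bounded variation.
\end{itemize}

Write $x=x_0(0)$. Every path that starts at $x$ is extended by $x_0$ on $[-\tau,0]$ and by $x_0(-\tau)$ before $-\tau$. The Euler-Maruyama scheme of \cite{Sauri} is
\[
X^n_t=x+\int_0^t\int_{[0,\tau]}b(X^n_{\T(s)-\T(r)})\eta(\dd r)\dd s+B_t.
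\]
To describe its bias, put
\[
w_n(r)=\frac12-\frac{r-\T(r)}{\Delta_n},\qquad A^n_t=\int_0^t\int_{[0,\tau]}(g-\bar g)(s-r)\mathbf 1_{s<r}\,\eta(\dd r)\dd s,
\]
and, for a path $y$,
\begin{equation}\label{Dn}
D^n(y)_t=A^n_t+\Delta_n\int_{[0,\tau]}w_n(r)[b(y_{t-r})-b(y_{-r})]\eta(\dd r).
\end{equation}
The function $A^n$ is deterministic and vanishes if $x_0$ is constant. Adding a discrete version of $D^n$ to the Euler scheme gives the \emph{corrected scheme}
\[
\hat X^n_t=x+\int_0^t\int_{[0,\tau]}\big[(1+w_n(r))b(\hat X^n_{\T(s)-\T(r)})-w_n(r)b(\hat X^n_{\T(s)-\T(r)-\Delta_n})\big]\eta(\dd r)\dd s+A^n_t+B_t.
\]
It is explicit and uses the same values of $B$ as $X^n$. For $\eta=\delta_0$ it is the two-step Adams-Bashforth method.

\begin{theorem}[Rate of convergence]\label{T1}
Assume ($\mathrm A_\alpha$). Then \eqref{SDDE} has a unique continuous adapted solution $X$. For every $p\ge1$ there is a constant $C$, independent of $n$, such that
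\[
\Big\|\sup_{t\le T}|X_t-X^n_t|\Big\|_p\le C\Delta_n^{\min\{\frac12+\alpha H,1\}},\qquad
\Big\|\sup_{t\le T}|X_t-\hat X^n_t|\Big\|_p\le C\Delta_n^{\frac12+\alpha H}.
\]
Under (S), the second bound also holds for $X^n$.
\end{theorem}

Now let $b$ be Lipschitz. By Rademacher's theorem its Jacobian $\nabla b$ exists almost everywhere, and we set $\nabla b=0$ elsewhere. Define random linear operators on $\mathcal C$ by
\[
\K y=\eta*\int_0^\cdot\nabla b(X_s)y_s\dd s,\qquad \U=(I-\K)^{-1}=\sum_{j\ge0}\K^j.
\]
The norm of $\K^j$ is at most $C^j/j!$, so the norm of $\U$ is bounded by a deterministic constant. Let $\tilde W$ be a Wiener process in $\R^d$, defined on an extension of the space and independent of $\F$. With $\zeta$ the Riemann zeta function, set
\[
\sigma_H^2=\frac{2\Gamma(2H+1)\sin(\pi H)\zeta(2H+1)}{(2\pi)^{2H+1}}=-\zeta(-2H),\qquad
V=\sigma_H\,\U\Big(\eta*\int_0^\cdot\nabla b(X_s)\dd\tilde W_s\Big).
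\]
In other words, $V$ solves the linear SDDE
\[
V_t=\int_0^t\int_{[0,s]}\nabla b(X_{s-r})V_{s-r}\eta(\dd r)\dd s+\sigma_H\int_0^t\eta([0,t-s])\nabla b(X_s)\dd\tilde W_s.
\]

\begin{theorem}[Error distribution]\label{T2}
Assume ($\mathrm A_1$) and let $H\in(0,1)$. Then both
\[
\Delta_n^{-H-\frac12}\big(X-X^n-\U D^n(X)\big)\qquad\text{and}\qquad\Delta_n^{-H-\frac12}(X-\hat X^n)
\]
converge stably in $\mathcal C$ to $V$. If $H<1/2$, or if (S) holds, the term $\U D^n(X)$ can be omitted.
\end{theorem}

\begin{remark}
Since $\U$ and $\U^{-1}$ are bounded, $|X-X^n|_\infty=\mathrm O_\PP(\Delta_n^{H+1/2})$ if and only if $|D^n(X)|_\infty=\mathrm O_\PP(\Delta_n^{H+1/2})$. For $H>1/2$ this can fail, as is known from \cite[Theorem 1]{Sauri}. For example, $\eta=\delta_0$ gives $D^n(X)=\frac12\Delta_n(b(X)-b(x))$. In that case Theorem \ref{T2} gives the second term in the expansion of the error. For $H=1/2$ we have $\sigma_H^2=1/12$, the constant in \cite[Theorem 1]{Sauri}.
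\end{remark}

We turn to optimality. Let $e_N(t,p)$ be the infimum of $\|X_t-\xi\|_p$ over all $N$-point sampling rules and all $\xi$ that are measurable with respect to the $\sigma$-field of the rule.

\begin{theorem}[Optimality for Lipschitz drifts]\label{T3}
Assume ($\mathrm A_1$), and let $H\in(0,1)$, $t\in(0,T]$ and $p\ge1$.
\begin{enumerate}
\item If $(\G_n)$ is grid-based and $\xi_n$ is $\G_n$-measurable, then
\[
\liminf_{n\to\infty}\Delta_n^{-H-\frac12}\|X_t-\xi_n\|_p\ge\|V_t\|_p=\lim_{n\to\infty}\Delta_n^{-H-\frac12}\|X_t-\hat X^n_t\|_p.
\]
If $H<1/2$, or if (S) holds, then $\hat X^n$ can be replaced by $X^n$.
\item If $b$ is constant or $|\eta|([0,t))=0$, then $X_t-B_t$ is deterministic. In all other cases $\|V_t\|_p>0$, and there are $c,C>0$ such that
\[
cN^{-H-\frac12}\le e_N(t,p)\le CN^{-H-\frac12},\qquad N\ge1.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality for H\"older drifts]\label{T4}
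Let $\alpha\in(0,1)$ with $\alpha>1-\frac1{2H}$. Take $d=1$, $\eta=\delta_\tau$, $x_0\equiv0$ and $T\ge2\tau$. There are a bounded drift $b$ with $[b]_\alpha<\infty$ and constants $c,C>0$ such that
\[
cN^{-\frac12-\alpha H}\le e_N(2\tau,2)\le CN^{-\frac12-\alpha H},\qquad N\ge1.
\]
\end{theorem}

\begin{remark}
For additive noise, Theorem \ref{T3}(2) confirms the dichotomy expected in \cite{Neu}. The condition $\alpha>1-1/(2H)$ is the one under which well-posedness is proved in \cite{CG} for equations without delay. We make no claim at the endpoint $\alpha=1-1/(2H)$.
\end{remark}

\section{Proofs}

Assumption ($\mathrm A_\alpha$) is in force throughout. We write $\Delta=\Delta_n$. Constants $C$ may change from line to line and may depend on $p$, $T$ and the data, but never on $n$ or on time variables. We write $a\lesssim a'$ for $a\le Ca'$. It is enough to prove upper bounds for $p\ge2$. Since $\alpha H>\beta$, we can fix $\lambda\in(0,H)$ with
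\[
\alpha\lambda>\beta,\qquad\text{and we put}\qquad R=1+[B]_{\lambda,[0,T]}.
\]
By Fernique's theorem, $\E e^{cR^2}<\infty$ for some $c>0$.

We also put $b_j=P_{1/j}b$. These functions have bounded derivatives of every positive order, $[b_j]_\alpha\le[b]_\alpha$, and $b_j-b\to0$ boundedly and almost everywhere. If $\alpha=1$, then also $\nabla b_j\to\nabla b$ boundedly and almost everywhere.

\subsection{A priori bounds and a change of measure}

The next lemma transfers estimates from $x+B$ to the solution and to the schemes.

\begin{lemma}\label{gir}
Let $Y_t=x+B_t+\int_0^t(h_s+k_{\T(s)})\dd s$, where $h$ and $k$ are progressively measurable and
\begin{equation}\label{hk}
|h|_\infty+[h]_{\alpha\lambda}+|k|_\infty+[k]_{\alpha\lambda}\le C_0R.
\end{equation}
There are $C,q>1$, depending on $C_0$ but not on $n$, such that
\begin{equation}\label{dom}
\E\Phi(Y)\le C\|\Phi(x+B)\|_q\qquad\text{for all Borel }\Phi:\mathcal C\to[0,\infty].
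\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=h+k\circ\T$. We first find a progressively measurable $v$ with
\[
c_H\int_0^t(t-u)^\beta v_u\dd u=\int_0^t\phi_s\dd s,\qquad S:=\int_0^T|v_u|^2\dd u\le CR^2.
\]
In terms of Riemann-Liouville integrals, the identity reads $c_H\Gamma(1+\beta)I^{1+\beta}v=I^1\phi$. If $\beta\le0$, a multiple of $I^{-\beta}\phi$ will do. If $\beta>0$, we take a multiple of the Marchaud derivative
\[
\mathrm D^\beta\phi(t)=\frac1{\Gamma(1-\beta)}\Big(\frac{\phi_t}{t^\beta}+\beta\int_0^t\frac{\phi_t-\phi_s}{(t-s)^{1+\beta}}\dd s\Big).
\]
The inversion formula $I^\beta\mathrm D^\beta\phi=\phi$ holds for H\"older functions of order larger than $\beta$ \cite[\S13]{SKM}. It also holds a.e.\ for step functions, because $\mathrm D^\beta\mathbf 1_{[a,\infty)}(t)=(t-a)_+^{-\beta}/\Gamma(1-\beta)$. From $|k_{\T(t)}-k_{\T(s)}|\le C_0R(t-s+\Delta)^{\alpha\lambda}\mathbf 1_{s<\T(t)}$ for $s<t$, we get
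\[
|v_t|\lesssim R\big(t^{-\beta}+\Delta^{\alpha\lambda}(t-\T(t))^{-\beta}\big).
\]
Since $\beta<1/2$, this gives $S\lesssim R^2(1+\Delta^{2\alpha\lambda-2\beta})\lesssim R^2$.

Put $M=\int_0^Tv\cdot\dd W$ and $\mathcal E=e^{-M-S/2}$. Apply Girsanov's theorem to $v$, switched off when $\int_0^\cdot|v|^2$ reaches $j$. This gives $\E[\Phi(Y)\mathcal E\mathbf 1_{S<j}]\le\E\Phi(x+B)$, and we let $j\to\infty$. With $a=1/(q-1)$, H\"older's inequality then yields
\[
\E\Phi(Y)\le\|\Phi(x+B)\|_q\,(\E\mathcal E^{-a})^{1-1/q}.
\]
Finally, $(\E\mathcal E^{-a})^2\le\E e^{2aM-2a^2S}\,\E e^{(2a^2+a)S}\le\E e^{C(2a^2+a)R^2}$, which is finite for large $q$.
\end{proof}

Let $\mathcal Y$ be the family consisting of all $X^n$, all $\hat X^n$, and all continuous adapted solutions of \eqref{SDDE}. To treat the two schemes together, we let $Y^n$ stand for either of them, with $\vartheta=0$ for $X^n$ and $\vartheta=1$ for $\hat X^n$.

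The function $(g-\bar g)\mathbf 1_{(-\infty,0)}$ is bounded by $C\Delta$ and is Lipschitz uniformly in $n$. Therefore
\begin{equation}\label{An}
|(A^n)'|_\infty\lesssim\Delta,\qquad[(A^n)']_1\lesssim1.
\end{equation}
Let $Y\in\mathcal Y$ and $F=b(Y)$. Since $b$ has linear growth, Gronwall's inequality gives
\begin{equation}\label{apriori}
|Y|_\infty+|F|_\infty+[Y-B]_1\lesssim R.
\end{equation}
As $g$ is Lipschitz, it follows that for all $s,t\in(-\infty,T]$
\begin{equation}\label{Finc}
|F_t-F_s|\lesssim R|t-s|^{\alpha\lambda},\qquad\|F_t-F_s\|_p\lesssim|t-s|^{\alpha H}.
\end{equation}
Hence \eqref{hk} holds. For a solution we take $h_s=\int F_{s-r}\eta(\dd r)$ and $k=0$. For a scheme we take $h=\vartheta(A^n)'$ and
\[
k_s=\int_{[0,\tau]}\big[F_{s-\T(r)}+\vartheta w_n(r)(F_{s-\T(r)}-F_{s-\T(r)-\Delta})\big]\eta(\dd r).
\]
Thus \emph{\eqref{dom} holds for all $Y\in\mathcal Y$, with the same $C$ and $q$}. In particular $\|\Phi(Y)\|_p\le C\|\Phi(x+B)\|_{pq}$ with $C$ independent of $p$, and $Y_s$ has a density for every $s>0$.

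\subsection{The core term $Q^n$}

For a function $f$ and a path $y$, the error of the trapezoidal rule is
\[
Q^n_t(f,y)=\int_0^t\big[f(y_s)-\overline{f(y)}_s\big]\dd s.
\]

\begin{proposition}\label{quad}
Let $H\in(0,1)$ and $a\in[0,1]$ be arbitrary, and let $f$ be Borel with $[f]_a<\infty$. Then
\[
\|Q^n_t(f,x+B)-Q^n_s(f,x+B)\|_p\le C[f]_a\Delta^{\frac12+aH}(t-s)^{\frac12},\qquad0\le s\le t\le T,
\]
with $C$ independent of $f$.
\end{proposition}

\begin{proof}
Assume that $[f]_a\le1$. The integrand of $Q^n$ has $L^p$ norm at most $C\Delta^{aH}$. This proves the claim for $t-s\le2\Delta$ and reduces the general case to grid points $s,t$. It also shows that
\[
\xi_i(f):=Q^n_{t_{i+1}}(f,x+B)-Q^n_{t_i}(f,x+B)
\]
satisfies $\|\xi_i(f)\|_p\lesssim\Delta^{1+aH}$.

Let $1\le k\le i$ and $u=t_{i-k}$. For $r>u$,
\[
\varphi(r):=\E[f(x+B_r)|\F_u]=P_{\varsigma(r-u)}f(x+m_u(r)).
\]
By \eqref{mder}, the $j$th derivative of $r\mapsto(\varsigma(r-u),m_u(r))$ is $\mathrm O((r-u)^{H-j})$ in every $L^p$, for $j=1,2$. The chain rule and \eqref{heat} give
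\[
\|\varphi''(r)\|_p\lesssim(r-u)^{(a-2)H}(r-u)^{2H-2}+(r-u)^{(a-1)H}(r-u)^{H-2}\lesssim(r-u)^{aH-2}.
\]
Now $\E[\xi_i(f)|\F_u]$ is the trapezoidal error of $\varphi$ on $[t_i,t_{i+1}]$, which equals
\[
-\frac12\int_{t_i}^{t_{i+1}}(r-t_i)(t_{i+1}-r)\varphi''(r)\dd r.
\]
Hence
\begin{equation}\label{decay}
\|\E[\xi_i(f)|\F_{t_{i-k}}]\|_p\lesssim\Delta^{1+aH}k^{aH-2},\qquad1\le k\le i.
\end{equation}
Since $aH<1$, this is summable in $k$. Lemma \ref{mix}, applied with $K=1$ to the $m=(t-s)/\Delta$ cells of $[s,t]$, gives the bound $C\Delta^{1+aH}\sqrt m$, as claimed.
\end{proof}

In the rest of this subsection $\alpha=1$. We show that $Q^n(b,\cdot)$ can be linearized. Put
\[
Z^n_t(y)=\Delta^{-H-\frac12}Q^n_t(\mathrm{id},y)=\Delta^{-H-\frac12}\int_0^t(y_s-\bar y_s)\dd s.
\]
For $\ell\in\mathbb N$ define the step function
\[
G^\ell_s(y)=\nabla b_\ell(y_{\pi_\ell(s)}),\qquad\pi_\ell(s)=(\lfloor s/\delta_\ell\rfloor-1)^+\delta_\ell\le(s-\delta_\ell)^+.
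\]
Each $\nabla b_\ell$ is continuous, and $\nabla b_\ell\to\nabla b$ boundedly a.e. So we can choose the numbers $\delta_\ell>0$ in such a way that
\begin{equation}\label{rho}
\varrho_\ell:=\Big(\E\int_0^T|\nabla b(x+B_s)-G^\ell_s(x+B)|^4\dd s\Big)^{1/4}\longrightarrow0.
\end{equation}

\begin{proposition}\label{lin}
Let $\mathcal R^{n,\ell}(y)=\big|\Delta^{-H-1/2}Q^n(b,y)-\int_0^\cdot G^\ell_s(y)\dd Z^n_s(y)\big|_\infty$. Then
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}\|\mathcal R^{n,\ell}(x+B)\|_2=0.
\]
\end{proposition}

\begin{proof}
Write $y=x+B$, $G=G^\ell(y)$, $m=T/\Delta$ and $\xi_i=\xi_i(b)-G_{t_i}\xi_i(\mathrm{id})$. Unless indicated, constants do not depend on $\ell$. A last incomplete cell, or a cell that contains a jump of $G$, contributes at most $CR\Delta^{1+\lambda}$ before normalization. Hence
\[
\mathcal R^{n,\ell}(y)\le\Delta^{-H-\frac12}\max_{j\le m}\Big|\sum_{i<j}\xi_i\Big|+C_\ell R\Delta^{\lambda-\beta},
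\]
and the last term tends to $0$ in $L^2$.

Let $n$ be so large that $k_n:=\lfloor\delta_\ell/\Delta\rfloor\ge1$. For $1\le k\le i$, the bounded matrix $G_{t_i}$ is $\F_{t_{i-(k\wedge k_n)}}$-measurable. Conditioning first on this $\sigma$-field and using \eqref{decay}, we get
\[
\|\E[\xi_i|\F_{t_{i-k}}]\|_2\lesssim\Delta^{1+H}(k\wedge k_n)^{H-2}.
\]

Next, let
\[
\omega(z,\varepsilon)=\sup_{0<|v|\le\varepsilon}\frac{|b(z+v)-b(z)-\nabla b(z)v|}{|v|}.
\]
This function is bounded, and it tends to $0$ as $\varepsilon\to0$ for a.e.\ $z$. Let $M_i$ be the oscillation of $y$ on the $i$th cell, so that $\|M_i\|_4=C\Delta^H$. For each $s$ in that cell, $\xi_i$ is the trapezoidal error of $u\mapsto b(y_u)-b(y_s)-G_{t_i}(y_u-y_s)$. Therefore
\[
|\xi_i|\le2\Delta M_i\big(\omega(y_s,M_i)+|\nabla b(y_s)-G_{t_i}|\big).
\]
Apply H\"older's inequality, average over $s$ and sum over $i$ to obtain
\[
\Delta^{-2H-1}\sum_{i<m}\|\xi_i\|_2^2\lesssim\int_0^T\Big(\|\omega(y_s,M_{\lfloor s/\Delta\rfloor})\|_4^2+\|\nabla b(y_s)-G_{\T(s)}\|_4^2\Big)\dd s.
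\]
Since $y_s$ has a density, dominated convergence shows that the limit superior of the right-hand side is at most $C\varrho_\ell^2$. Moreover, $mk_n^{H-2}\to0$. Lemma \ref{mix} now gives
\[
\limsup_{n\to\infty}\|\mathcal R^{n,\ell}(y)\|_2\lesssim K\varrho_\ell+K^{H-1}\qquad\text{for every }K\ge1.
\]
Let $\ell\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{A decomposition of the defect}

The \emph{defect} of a process $Y$ that starts at $x$ is
\[
N(Y)_t=x+B_t+\int_0^t\int_{[0,\tau]}b(Y_{s-r})\eta(\dd r)\dd s-Y_t.
\]
It vanishes exactly when $Y$ solves \eqref{SDDE}. For two such processes, Fubini's theorem gives
\begin{equation}\label{diff}
Y-Y'=\eta*\int_0^\cdot[b(Y_s)-b(Y'_s)]\dd s+N(Y')-N(Y).
\end{equation}

\begin{lemma}\label{defect}
We have
\begin{equation}\label{dec}
N(Y^n)=\eta*Q^n(b,Y^n)+(1-\vartheta)D^n(Y^n)+\rho^n,
\end{equation}
where $|\rho^n|_\infty\lesssim R\Delta^{1+\alpha\lambda}$ and $\sup_t\|\rho^n_t\|_p\lesssim\Delta^{1+\alpha H}$. Moreover,
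\begin{equation}\label{Ninc}
\|N(Y^n)_t-N(Y^n)_s\|_p\lesssim r_n(t-s)^{1/2},\qquad0\le s\le t\le T,
\end{equation}
where $r_n=\Delta^{1/2+\alpha H}$ if $\vartheta=1$ or (S) holds, and $r_n=\Delta^{\min\{1/2+\alpha H,1\}}$ otherwise.
\end{lemma}

\begin{proof}
Let $F=b(Y^n)$ and write $r'=\T(r)$. By the definition of the schemes,
\begin{equation}\label{Nexp}
N(Y^n)_t=\int_{[0,\tau]}\int_0^t\big[F_{s-r}-F_{\T(s)-r'}-\vartheta w_n(r)(F_{\T(s)-r'}-F_{\T(s)-r'-\Delta})\big]\dd s\,\eta(\dd r)-\vartheta A^n_t.
\end{equation}
Split $F_{s-r}=(F-\bar F)_{s-r}+\bar F_{s-r}$. The first part contributes $\eta*Q^n(b,Y^n)+A^n$. For the rest, note that at a grid point $t$
\begin{align*}
\int_0^t(\bar F_{s-r}-\bar F_{s-r'})\dd s&=\int_{-r}^{-r'}\bar F_s\dd s-\int_{t-r}^{t-r'}\bar F_s\dd s,\\
\int_0^t(\bar F_{s-r'}-F_{\T(s)-r'})\dd s&=\tfrac12\Delta(F_{t-r'}-F_{-r'}),\\
\int_0^t(F_{\T(s)-r'}-F_{\T(s)-r'-\Delta})\dd s&=\Delta(F_{t-r'-\Delta}-F_{-r'-\Delta}).
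\end{align*}
Up to a remainder, the right-hand sides equal $F_{t-r}-F_{-r}$ multiplied by $-(r-r')$, $\Delta/2$ and $\Delta$, respectively. Each remainder is an integral of increments of $F$ over intervals of length at most $3\Delta$, against a deterministic measure of mass $\mathrm O(\Delta)$. Passing from $\T(t)$ to a general $t$ adds a remainder of the same kind. Since $\Delta/2-(r-r')=\Delta w_n(r)$, we obtain \eqref{dec}, and the bounds on $\rho^n$ follow from \eqref{Finc}.

If $t-s\le\Delta$, then \eqref{Nexp}, \eqref{Finc} and \eqref{An} bound the left-hand side of \eqref{Ninc} by $C\Delta^{\alpha H}(t-s)$, which suffices. If $t-s>\Delta$, we use \eqref{dec}. The first term is covered by Proposition \ref{quad} and \eqref{dom}. The last one is covered by $\Delta^{1+\alpha H}\le\Delta^{1/2+\alpha H}(t-s)^{1/2}$. For the middle term, \eqref{Finc} and \eqref{An} give
\[
\|D^n(Y^n)_t-D^n(Y^n)_s\|_p\lesssim\Delta(t-s)^{\alpha H}\lesssim\Delta^{\min\{\frac12+\alpha H,1\}}(t-s)^{\frac12}.
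\]

Finally, assume (S), and let $f_\eta$ be the density of $\eta$. On each cell, $|g-\bar g|$ is at most $\Delta$ times the variation of $g'$ on that cell. So $g-\bar g$ has norm $\mathrm O(\Delta^{3/2})$ in $L^2[-\tau,0]$, and
\begin{equation}\label{S1}
[A^n]_{1/2}\lesssim\Delta^{3/2}.
\end{equation}
Since $w_n$ has mean zero on each cell, we may subtract $F_{t-r'}f_\eta(r')$ from $F_{t-r}f_\eta(r)$ in the integral $J_t:=\int_0^\tau w_n(r)F_{t-r}f_\eta(r)\dd r$. For $F=b(Y)$ with any $Y\in\mathcal Y$, this gives
\begin{equation}\label{S2}
\sup_t\|J_t\|_p\lesssim\Delta^{\alpha H},\qquad|J|_\infty\lesssim R\Delta^{\alpha\lambda}.
\end{equation}
As $D^n(Y)=A^n+\Delta(J-J_0)$, we get \eqref{Ninc} with $r_n=\Delta^{1/2+\alpha H}$.
\end{proof}

\subsection{Stability}

Because $1-\alpha<1/(2H)$, we can fix $0<\theta<\theta'<1$ such that $\nu:=1+\theta'-\alpha$ satisfies $\nu H<1/2$. If $\alpha=1$ we take $\theta=1/2$, which is possible since $H<1$. We then fix
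\[
\gamma\in(\tfrac12,1-\nu H),\qquad\kappa\in(1-\gamma,\tfrac12).
\]

\begin{lemma}\label{avg}
Let $Y,Y'\in\mathcal Y$ and $U=Y-Y'$. There is a random variable $\Lambda$ with $\|\Lambda\|_p\le C\sqrt p$ for all $p\ge2$, where $C$ does not depend on $p,Y,Y'$, such that almost surely
\begin{equation}\label{avg1}
\Big|\int_s^t[b(Y_r)-b(Y'_r)]\dd r\Big|\le\Lambda(t-s)^\gamma\big(|U_s|+[U]_{\kappa,[s,t]}(t-s)^\kappa\big)
\end{equation}
for all $s<t$ with $\sup_{[s,t]}|U|\le1$. If $\alpha=1$, then on $\{|U|_\infty\le1\}$ we also have
\begin{equation}\label{avg2}
\Big|\int_0^\cdot[b(Y_r)-b(Y'_r)-\nabla b(Y_r)U_r]\dd r\Big|_\infty\le\Lambda[U]_\kappa^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants do not depend on $p$.

\emph{Step 1.} Let $\phi$ be smooth and bounded with bounded derivatives. Suppose that
\[
|P_\sigma\phi|+\sigma|\nabla P_\sigma\phi|\le a\sigma^{-\nu}\qquad\text{for }0<\sigma\le\varsigma(T).
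\]
Apply It\^o's formula to the martingale $u\mapsto P_{\varsigma(r-u)}\phi(m_u(r))$, and then the stochastic Fubini theorem. This gives
\[
\int_s^t\phi(B_r)\dd r=\int_s^tP_{\varsigma(r-s)}\phi(m_s(r))\dd r+c_H\int_s^t\Big(\int_u^t(r-u)^\beta\nabla P_{\varsigma(r-u)}\phi(m_u(r))\dd r\Big)\dd W_u.
\]
The first term is bounded by $Ca(t-s)^{1-\nu H}$. The stochastic integrand is bounded by $Ca\int_u^t(r-u)^{-1/2-\nu H}\dd r\le Ca(t-s)^{1/2-\nu H}$, so the stochastic integral is sub-Gaussian. Hence
\begin{equation}\label{subg}
\Big\|\int_s^t\phi(B_r)\dd r\Big\|_p\le Ca\sqrt p\,(t-s)^{1-\nu H}.
\end{equation}

\emph{Step 2.} For a path $y$ and $z\in[-1,1]^d$, put $L^j_{s,t}(z)=\int_s^t\nabla b_j(y_r+z)\dd r$. Let $\Lambda_j(y)$ be the smallest number such that
\[
\sup_z|L^j_{s,t}(z)|+[L^j_{s,t}]_\theta\le\Lambda_j(y)(t-s)^\gamma\qquad\text{for all }s<t.
\]
By \eqref{heat}, Step 1 applies to $\phi=\nabla b_j(x+\cdot)$ with $a=C$, and to $\phi=\nabla b_j(x+z+\cdot)-\nabla b_j(x+z'+\cdot)$ with $a=C|z-z'|^{\theta'}$. For $y=x+B$ we now apply Kolmogorov's criterion twice: first in $z$, and then to the $\mathcal C^\theta([-1,1]^d)$-valued process $t\mapsto L^j_{0,t}$. Since $\theta<\theta'$ and $\gamma<1-\nu H$, its constants stay bounded as $p\to\infty$. So \eqref{subg} gives $\|\Lambda_j(x+B)\|_p\le C\sqrt p$, uniformly in $j$. By \eqref{dom}, the same bound holds for $\Lambda_j:=\Lambda_j(Y)$.

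\emph{Step 3.} Take $y=Y$, and work on an interval where $|U|\le1$. Set
\[
a_{s,t}=\int_s^t[b_j(Y_r)-b_j(Y_r-U_s)]\dd r.
\]
The map $z\mapsto\int_s^tb_j(Y_r+z)\dd r$ has derivative $L^j_{s,t}$. Therefore, for $s<u<t$,
\[
|a_{s,t}|\le\Lambda_j(t-s)^\gamma|U_s|,\qquad|a_{s,t}-a_{s,u}-a_{u,t}|\le\Lambda_j(t-s)^{\gamma+\kappa}[U]_{\kappa,[s,t]}.
\]
The sums of $a$ over the dyadic partitions of $[s,t]$ converge to $\int_s^t[b_j(Y_r)-b_j(Y'_r)]\dd r$. Since $\gamma+\kappa>1$, the differences between consecutive sums are bounded by a geometric series. This proves \eqref{avg1} for $b_j$, with $C\Lambda_j$ in place of $\Lambda$.

If we use $a_{s,t}-L^j_{s,t}(0)U_s$ instead of $a_{s,t}$, then $L^j(z)$ is replaced by $L^j(z)-L^j(0)$ with $|z|\le|U|_\infty$. Both bounds then gain the factor $|U|_\infty^\theta$. As $U_0=0$, for $\theta=1/2$ this proves \eqref{avg2} for $b_j$.

Finally, $Y_r$ and $Y'_r$ have densities. So, almost surely, the integrals for $b_j$ converge to those for $b$, for all $s,t$ at once. We take $\Lambda=C\liminf_j\Lambda_j$ and use Fatou's lemma.
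\end{proof}

\begin{proposition}\label{stab}
For all $Y,Y'\in\mathcal Y$ we have $\|[Y-Y']_\kappa\|_p\lesssim\|[N(Y)-N(Y')]_\kappa\|_{2p}$.
\end{proposition}

\begin{proof}
Write \eqref{diff} as $U=\eta*I+E$, with $U=Y-Y'$ and $E=N(Y')-N(Y)$. Let $T_1=T\wedge\inf\{t:|U_t|\ge1\}$. We argue path by path. For $h\in(0,1]$ put
\[
|y|_*=\sup\Big\{e^{-t/h}\frac{|y_t-y_s|}{(t-s)^\kappa}:0\le s<t\le T_1,\ t-s\le h\Big\}.
\]
By \eqref{apriori} we have $[U]_\kappa\lesssim R$, so $|U|_*$ is finite.

Going back from $s$ to $0$ in steps of length $h$ gives $|U_s|\le2e^{s/h}h^\kappa|U|_*$. Also, $[U]_{\kappa,[s,t]}\le e^{t/h}|U|_*$ when $t-s\le h$. Hence \eqref{avg1} yields $|I|_*\le3\Lambda h^\gamma|U|_*$. Delaying a path does not increase $|\cdot|_*$, so with $\|\eta\|=|\eta|([0,\tau])$ we get
\[
|U|_*\le3\|\eta\|\Lambda h^\gamma|U|_*+[E]_\kappa.
\]
The choice $h=(1+6\|\eta\|\Lambda)^{-1/\gamma}$ gives $|U|_*\le2[E]_\kappa$. Therefore
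\[
[U]_{\kappa,[0,T_1]}\le(1+T/h)e^{T/h}|U|_*\le\Lambda'[E]_\kappa,\qquad\Lambda':=2e^{2T/h}.
\]
Since $\Lambda$ is sub-Gaussian and $1/\gamma<2$, each moment of $\Lambda'$ is bounded uniformly in $Y,Y'$. If $T_1<T$, then $1=|U_{T_1}|\le T^\kappa\Lambda'[E]_\kappa$. Together with $[U]_\kappa\lesssim R$, this shows that in all cases $[U]_\kappa\lesssim R\Lambda'[E]_\kappa$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By \eqref{Ninc} and Kolmogorov's criterion, $\|[N(Y^n)]_\kappa\|_p\lesssim r_n$ for all $p$. Proposition \ref{stab} then shows that $(X^n)$ is a Cauchy sequence in $L^p(\Omega;\mathcal C)$. Its limit $X$ is continuous, adapted, and measurable with respect to $B|_{[0,T]}$.

We check that $X$ is a solution. For $s>0$ and open $O\subset\R^d$, \eqref{dom} gives
\[
\PP(X_s\in O)\le\liminf_n\PP(X^n_s\in O)\le C\,\PP(x+B_s\in O)^{1/q}.
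\]
By outer regularity, the resulting bound on $\PP(X_s\in O)$ holds for all Borel sets $O$. Hence $(b-b_j)(Y_s)\to0$ in $L^1$ as $j\to\infty$, uniformly over $Y\in\{X,X^1,X^2,\dots\}$. Each $b_j$ is Lipschitz, so $b(X^n_s)\to b(X_s)$ in $L^1$. By dominated convergence, $N(X)_t=\lim_nN(X^n)_t=0$.

Now let $X$ be any continuous adapted solution. Then $X\in\mathcal Y$, and Proposition \ref{stab} gives
\begin{equation}\label{rateH}
\|[X-Y^n]_\kappa\|_p\lesssim r_n.
\end{equation}
This proves uniqueness and all the stated bounds.\qed

\subsection{Proof of Theorem \ref{T2}}

Write $Z^n=Z^n(B)$ and $\F^B=\sigma(B_s:0\le s\le T)$. Let $(\G_n)$ be grid-based. The process $\bar B$ is $\G_n$-measurable and converges uniformly to $B$. Approximating by continuous functions of $B$, we therefore get
\begin{equation}\label{approx}
\E[\xi|\G_n]\to\xi\quad\text{in }L^1\qquad\text{for every bounded }\F^B\text{-measurable }\xi.
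\end{equation}
By contrast, $\G_n$ asymptotically carries no information about $Z^n$. The precise statement is the next lemma, which is proved in Subsection \ref{sec:fund}.

\begin{lemma}\label{cond}
Let $\Psi:\Omega\times\mathcal C\to\R$ be bounded, $\F^B$-measurable in the first variable, and Lipschitz in the second with a deterministic constant. Then
\[
\E[\Psi(\cdot,Z^n)|\G_n]\to\E[\Psi(\cdot,\sigma_H\tilde W)|\F]\quad\text{in }L^1.
\]
\end{lemma}

Let $U^n=X-Y^n$ and $\Xi^n=\Delta^{-H-1/2}(U^n-(1-\vartheta)\U D^n(X))$. We will prove that
\begin{equation}\label{condCLT}
\E[\Phi(\Xi^n)|\G_n]\to\E[\Phi(V)|\F]\quad\text{in }L^1\qquad\text{for all bounded Lipschitz }\Phi:\mathcal C\to\R.
\end{equation}
This implies stable convergence. Indeed, $\Xi^n$ and $\E[\Phi(V)|\F]$ are $\F^B$-measurable, so it suffices to test against $\F^B$-measurable $\xi$. By \eqref{approx}, such a $\xi$ can be replaced by $\E[\xi|\G_n]$.

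By \eqref{diff}, \eqref{avg2} and \eqref{rateH}, we have, in the uniform norm,
\[
U^n=\K U^n+N(Y^n)+\mathrm O_\PP(r_n^{3/2}).
\]
Here $r_n^{3/2}=\mathrm o(\Delta^{H+1/2})$, because $\frac32\min\{H+\frac12,1\}>H+\frac12$. In \eqref{dec} we have $|\rho^n|_\infty=\mathrm O_\PP(\Delta^{1+\lambda})$, and
\[
|D^n(Y^n)-D^n(X)|_\infty\lesssim\Delta|U^n|_\infty=\mathrm O_\PP(\Delta^{3/2}).
\]
Both terms are $\mathrm o_\PP(\Delta^{H+1/2})$. Hence
\[
\Xi^n=\U\big(\eta*\Delta^{-H-\frac12}Q^n(b,Y^n)\big)+\mathrm o_\PP(1).
\]

By Proposition \ref{lin} and \eqref{dom}, $\lim_\ell\limsup_n\PP(\mathcal R^{n,\ell}(Y^n)>\varepsilon)=0$ for every $\varepsilon>0$. The path $Y^n-B-\vartheta A^n$ is affine on each cell, so \eqref{An} gives $|Z^n(Y^n)-Z^n|_\infty\lesssim\Delta^{3/2-H}$. Proposition \ref{quad} gives $|Z^n|_\infty=\mathrm O_\PP(1)$. For fixed $\ell$, the finitely many values of $G^\ell(Y^n)$ converge in probability to those of $G^\ell(X)$. Define, for $z\in\mathcal C$,
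\[
\mathcal L^\ell z=\U\Big(\eta*\int_0^\cdot G^\ell_s(X)\dd z_s\Big),
\]
where the integral is a finite sum. The facts just listed show that
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}\PP(|\Xi^n-\mathcal L^\ell Z^n|_\infty>\varepsilon)=0.
\]
The operator $\mathcal L^\ell$ is $\F^B$-measurable, and its norm is at most a deterministic $C_\ell$. So Lemma \ref{cond} gives
\[
\E[\Phi(\mathcal L^\ell Z^n)|\G_n]\to\E[\Phi(\sigma_H\mathcal L^\ell\tilde W)|\F]\quad\text{in }L^1.
\]
By \eqref{rho} and \eqref{dom}, $\int_0^T|G^\ell_s(X)-\nabla b(X_s)|^2\dd s\to0$ in probability. Hence $\sigma_H\mathcal L^\ell\tilde W\to V$ in probability in $\mathcal C$, and \eqref{condCLT} follows.

It remains to discuss the centring. We always have $|D^n(X)|_\infty\lesssim R\Delta$, which is $\mathrm o(\Delta^{H+1/2})$ if $H<1/2$. Under (S), \eqref{S1} and \eqref{S2} give $|D^n(X)|_\infty\lesssim\Delta^{3/2}+R\Delta^{1+\lambda}$, which is $\mathrm o(\Delta^{H+1/2})$ for every $H$.\qed

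\subsection{Proof of Theorem \ref{T3}}

\textbf{1.} The convergence of the norms follows from Theorem \ref{T2} and the moment bounds of Theorem \ref{T1}.

For the lower bound we may add the point $t$ to the sampling rule, so that $\hat X^n_t$ is $\G_n$-measurable. With $\vartheta=1$ we then have $\Delta^{-H-1/2}(X_t-\xi_n)=\Xi^n_t+a_n$, where $a_n$ is $\G_n$-measurable. Fix $M>0$ and let $\phi(z)=|z|^p\wedge M$. The functions $\phi(\cdot+a)$, $a\in\R^d$, are uniformly bounded and uniformly Lipschitz, so on each ball they form a totally bounded family. Since $(\Xi^n_t)$ is tight, \eqref{condCLT} implies
\[
\sup_{a\in\R^d}\big|\E[\phi(\Xi^n_t+a)|\G_n]-\E[\phi(V_t+a)|\F]\big|\to0\quad\text{in }L^1.
\]
Given $\F$, the vector $V_t$ is centred Gaussian. By Anderson's inequality \cite{And}, translating a centred Gaussian law does not increase the mass of a ball centred at $0$. Thus $\E[\phi(V_t+a)|\F]\ge\E[\phi(V_t)|\F]$ for all $a$. It follows that $\liminf_n\E\phi(\Xi^n_t+a_n)\ge\E\phi(V_t)$, and we let $M\to\infty$.

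\textbf{2.} The first assertion is immediate from \eqref{SDDE}. Assume from now on that $b$ is not constant and that $|\eta|([0,t))>0$.

We first show that the law of $x+B$ is absolutely continuous with respect to that of $X$. Since $b$ is Lipschitz, \eqref{SDDE} can be solved path by path, so $X=\mathcal S(x+B)$ for a continuous map $\mathcal S$. The process
\[
\check X=x+B-\int_0^\cdot\int_{[0,\tau]}b((x+B)_{s-r})\eta(\dd r)\dd s
\]
satisfies $\mathcal S(\check X)=x+B$, and Lemma \ref{gir} applies to it. Therefore $\PP(x+B\in A)\le C\,\PP(X\in A)^{1/q}$ for all Borel $A\subset\mathcal C$. The set $\{\nabla b\ne0\}$ has positive Lebesgue measure, so
\begin{equation}\label{pos}
\PP(\nabla b(X_s)\ne0)>0,\qquad0<s\le T.
\end{equation}

Suppose that $V_t=0$ almost surely. For each $h\in\mathcal C$,
\[
0=\E\Big[V_t\int_0^Th_s\cdot\dd\tilde W_s\,\Big|\,\F\Big]=\sigma_H(\U\K h)_t.
\]
By separability, this holds almost surely for all $h$ at once. Replacing $h$ by $(I-\K)h$, we obtain
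\[
0=(\K h)_t=\int_0^t\eta([0,t-s])\nabla b(X_s)h_s\dd s\qquad\text{for all }h\in\mathcal C.
\]
Thus $\eta([0,t-s])\nabla b(X_s)=0$ for a.e.\ $(s,\omega)$. But the right-continuous function $r\mapsto\eta([0,r])$ is non-zero on some subinterval of $[0,t)$. This contradicts \eqref{pos}, so $\|V_t\|_p>0$.

The upper bound on $e_N(t,p)$ follows from Theorem \ref{T1}, since $\hat X^n_t$ uses $\mathrm O(n)$ values of $B$. As $e_N$ is non-increasing in $N$, the lower bound follows once we show that $\liminf_NN^{H+1/2}e_N(t,p)>0$. If this fails, there are $N_j\to\infty$, positive $\varepsilon_j\to0$, and $N_j$-point methods with error at most $\varepsilon_jN_j^{-H-1/2}$. Put $n_j=\lceil N_j\varepsilon_j^{-1/2}\rceil$ and add the grid of step $\Delta_{n_j}$ to the $j$th rule. Then $N_j=\mathrm o(n_j)$, and the error divided by $\Delta_{n_j}^{H+1/2}$ is $\mathrm O(\varepsilon_j^{3/4-H/2})$, which tends to $0$. This contradicts part 1.\qed

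\subsection{Proof of Theorem \ref{T4}}

Let $L\ge2$ be an integer, to be chosen below, and put
\[
\nu_k=\tfrac18(L^k/\tau)^H,\qquad f_k(z)=\sin(\nu_kz),\qquad b=\sum_{k\ge1}\nu_k^{-\alpha}f_k.
\]
Then $b$ is bounded, and $|b(z)-b(z')|\le\sum_k\nu_k^{-\alpha}\min\{2,\nu_k|z-z'|\}\lesssim|z-z'|^\alpha$. The upper bound follows from Theorem \ref{T1}. Since $b(0)=0$, we have $X=B$ on $[0,\tau]$, and so
\[
X_{2\tau}=B_{2\tau}+I(b),\qquad I(f):=\int_0^\tau f(B_s)\dd s.
\]

Take any $N$-point rule. Let $n=L^k$ be the smallest power of $L$ with $n\ge8N$, so that $\nu_k\Delta^H=1/8$. Let $\G$ be generated by the grid values together with the rule, and define the seminorm
\[
\mathfrak e(f)=\|I(f)-\E[I(f)|\G]\|_2.
\]
Every method based on the rule has error at least $\mathfrak e(b)$. The trapezoidal sum is $\G$-measurable, so Proposition \ref{quad} with $a=0$ and $a=1$ gives
\begin{equation}\label{up}
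\mathfrak e(f_j)\le C_1\Delta^{1/2}\min\{1,L^{(j-k)H}\},
\end{equation}
with $C_1$ independent of $L$.

We now bound $\mathfrak e(f_k)$ from below. Fix $\psi\in\mathcal C_c^\infty(0,1)$ with $\psi\ge0$ and $\int\psi=1$, and take the variables $\Theta_j$ of Lemma \ref{spec}(2) below. Let $A$ be the set of $j\in\{0,\dots,n-1\}$ such that $(t_j,t_{j+1})$ contains no sampled point, and put
\[
\Theta=\sum_{j\in A}\cos(\nu_kB_{t_j})\Theta_j.
\]
The variable $\Theta_j$ is uncorrelated with $B_s$ for $s\notin(t_j,t_{j+1})$. So, by (G), the pair $(B,\Theta)$ is Gaussian given $\G$, with $\E[\Theta|\G]=0$, $\E[\Theta^2|\G]\le C_\psi n$ and
\[
\mathrm{Cov}(B_s,\Theta|\G)=\Delta^H\sum_{j\in A}\cos(\nu_kB_{t_j})\psi(s/\Delta-j).
\]
Gaussian integration by parts, conditionally on $\G$, yields
\[
\E[I(f_k)\Theta]=\frac18\,\E\sum_{j\in A}\int_{t_j}^{t_{j+1}}\psi(s/\Delta-j)\cos(\nu_kB_{t_j})\cos(\nu_kB_s)\dd s.
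\]
We have $\E\cos^2(\nu_kB_{t_j})\ge1/2$, and $\E|\cos(\nu_kB_s)-\cos(\nu_kB_{t_j})|\le1/8$ for $s\in[t_j,t_{j+1}]$. At most $N\le n/8$ indices are missing from $A$, and each summand is bounded by $\Delta$. Hence
\[
\E[I(f_k)\Theta]\ge\frac\Delta8\Big(\frac n2-\frac n8-\frac n8\Big)=\frac\tau{32}.
\]
Since $\E[\Theta|\G]=0$, the left-hand side is at most $\mathfrak e(f_k)\|\Theta\|_2$. Therefore $\mathfrak e(f_k)\ge c_1\Delta^{1/2}$, with $c_1>0$ independent of $L$. Combining this with \eqref{up}, we get
\[
\mathfrak e(b)\ge\nu_k^{-\alpha}\Delta^{1/2}\Big(c_1-C_1\sum_{i\ge1}\big(L^{-i\alpha H}+L^{-i(1-\alpha)H}\big)\Big).
\]
Fix $L$ so large that the bracket is at least $c_1/2$. Since $\nu_k^{-\alpha}=8^\alpha\Delta^{\alpha H}$ and $n\le8LN$, we conclude that $\mathfrak e(b)\ge cN^{-1/2-\alpha H}$.\qed

\subsection{Some fundamental estimates}\label{sec:fund}

\begin{proof}[Proof of Lemma \ref{mix}]
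Write
\[
\xi_i=\E[\xi_i|\mathcal H_0]+\sum_{k=0}^id_{i,k},\qquad d_{i,k}=\E[\xi_i|\mathcal H_{i-k+1}]-\E[\xi_i|\mathcal H_{i-k}].
\]
For fixed $k$, the $d_{i,k}$ with $i\ge k$ are martingale differences. By the Burkholder-Davis-Gundy and Minkowski inequalities, their maximal partial sum has $L^p$ norm at most $C_p(\sum_i\|d_{i,k}\|_p^2)^{1/2}$. We use $\|d_{i,k}\|_p\le2\|\xi_i\|_p$ for $k\le K$ and $\|d_{i,k}\|_p\le2a_{k-1}$ for $k>K$, and we sum over $k$. The remaining terms satisfy
\[
\sum_{i<m}\|\E[\xi_i|\mathcal H_0]\|_p\le\sum_{i<K\wedge m}\|\xi_i\|_p+\sum_{K\le i<m}a_i,
\]
which is also within the claimed bound.
\end{proof}

The next lemma approximates $Z^n$ by a sum of Gaussian variables, each of which is independent of the values of $B$ outside one open cell.

\begin{lemma}\label{spec}
Let $d=1$.
\begin{enumerate}
\item For $0\le s\le t\le T$, we have $\E(Z^n_t-Z^n_s)^2\to\sigma_H^2(t-s)$.
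\item For each real $\psi\in\mathcal C_c^\infty(0,1)$ and each $n$, there are centred variables $\Theta_j$, $j\ge0$, jointly Gaussian with $B$, such that
\[
\E[\Theta_jB_s]=\Delta^H\psi(s/\Delta-j),\qquad\Big\|\sum_ja_j\Theta_j\Big\|_2^2\le C_\psi\sum_ja_j^2
\]
for all $s$ and all finite real sequences $(a_j)$.
\item For each $\varepsilon>0$ one can choose $\psi$ so that, for all $t\le T$,
\[
\limsup_{n\to\infty}\Big\|Z^n_t-\Delta^{1/2}\sum_{j<\lfloor t/\Delta\rfloor}\Theta_j\Big\|_2\le\varepsilon.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=\Gamma(2H+1)\sin(\pi H)$ and $\mu(\dd z)=\frac c{2\pi}|z|^{-2H-1}\dd z$. We use the spectral representation of the fBm $\Delta^{-H}B_{\Delta\cdot}$. It gives a linear isometry $u\mapsto\mathcal B(u)$ from the real Hilbert space $\{u\in L^2(\mu):u(-z)=u(z)^*\}$ into a space of centred Gaussian variables, such that $\mathcal B(e^{\mathrm it\cdot}-1)=\Delta^{-H}B_{\Delta t}$. Here $^*$ denotes complex conjugation.

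For such a function $u$, put $u_j(z)=e^{\mathrm ijz}u(z)$ and
\[
S_u(z)=c\sum_{k\in\mathbb Z}|u(z+2\pi k)|^2|z+2\pi k|^{-2H-1}.
\]
Then $\|\sum_ja_j\mathcal B(u_j)\|_2^2=\frac1{2\pi}\int_{-\pi}^\pi|\sum_ja_je^{\mathrm ijz}|^2S_u(z)\dd z$. If $S_u$ is continuous, Parseval's identity and Fej\'er's theorem give
\begin{equation}\label{fejer}
\Big\|\sum_ja_j\mathcal B(u_j)\Big\|_2^2\le\sup S_u\cdot\sum_ja_j^2,\qquad\frac1m\Big\|\sum_{j=l}^{l+m-1}\mathcal B(u_j)\Big\|_2^2\to S_u(0)\quad(m\to\infty),
\end{equation}
where the second norm does not depend on $l$.

\textbf{1.} We have $Z^n_{t_{j+1}}-Z^n_{t_j}=\Delta^{1/2}\mathcal B(\phi_j)$ with
\[
\phi(z)=\int_0^1e^{\mathrm isz}\dd s-\frac{1+e^{\mathrm iz}}2.
\]
Here $|\phi(z)|\lesssim\min\{1,z^2\}$, and $\phi(2\pi k)=-1$ for integers $k\ne0$. So $S_\phi$ is continuous, and $S_\phi(0)=c\sum_{k\ne0}|2\pi k|^{-2H-1}=\sigma_H^2$. Incomplete cells contribute $\mathrm O(\Delta^{1/2})$ in $L^2$, so the claim follows from \eqref{fejer}.

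\textbf{2.} Put $\hat\psi(z)=\int\psi(s)e^{\mathrm isz}\dd s$, $\chi(z)=c^{-1}|z|^{2H+1}\hat\psi(z)$ and $\Theta_j=\mathcal B(\chi_j)$. By Fourier inversion,
\[
\Delta^{-H}\E[\Theta_jB_{\Delta t}]=\frac1{2\pi}\int_\R e^{\mathrm ijz}\hat\psi(z)(e^{-\mathrm itz}-1)\dd z=\psi(t-j)-\psi(-j)=\psi(t-j).
\]
The function $S_\chi$ is continuous because $\hat\psi$ decays rapidly, so the norm bound follows from \eqref{fejer}.

\textbf{3.} By \eqref{fejer}, it suffices to make
\[
S_{\phi-\chi}(0)=c^{-1}\sum_{k\ne0}|2\pi k|^{2H+1}\big|\hat\psi(2\pi k)+c|2\pi k|^{-2H-1}\big|^2
\]
arbitrarily small. Consider the real Hilbert space of sequences $(y_k)_{k\ne0}$ with $y_{-k}=y_k^*$ and $\sum|k|^{2H+1}|y_k|^2<\infty$. It contains $(|k|^{-2H-1})_{k\neq0}$, so it is enough to show that the sequences $(\hat\psi(2\pi k))_{k\ne0}$ are dense in it.

Suppose that they are not. Then there is a non-zero sequence $(a_k)_{k\in\mathbb Z}$ with $a_0=0$ and $\sum_{k\ne0}|k|^{-2H-1}|a_k|^2<\infty$, such that $\sum_ka_k\hat\psi(2\pi k)=0$ for all $\psi$. The periodic distribution $\sum_ka_ke^{2\pi\mathrm iks}$ is then supported on $\mathbb Z$. It is therefore a finite combination of derivatives of the Dirac comb, which means that $a_k$ is a polynomial in $k$. Since $H<1$, we have $\sum_{k\ge1}k^{1-2H}=\infty$, so the polynomial is constant. As $a_0=0$, it vanishes. This is a contradiction.
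\end{proof}

\begin{proof}[Proof of Lemma \ref{cond}]
Let $N_n=\mathrm o(n)$ be the number of additional points. Let $S$ be a deterministic set that consists of the grid and at most $N_n$ other points. Conditioning on $B|_S$ acts on each coordinate separately, so for the next display we may take $d=1$.

Choose $\psi$ as in Lemma \ref{spec}(3). We have $\E[\Theta_j|B|_S]=0$ unless $(t_j,t_{j+1})$ meets $S$, and this happens for at most $N_n$ indices. Hence
\[
\limsup_n\,\sup_S\|\E[Z^n_t|B|_S]\|_2\le\varepsilon+\limsup_n(C_\psi\Delta N_n)^{1/2}=\varepsilon.
\]
Since $\varepsilon$ is arbitrary, the covariance function of $Z^n$ given $B|_S$ differs from the unconditional one by $\mathrm o(1)$, uniformly in $S$. By Lemma \ref{spec}(1), it converges to the covariance function of $\sigma_H\tilde W$.

By (G), $Z^n$ is Gaussian given $\G_n$, and its conditional covariance converges to the same limit, uniformly in $\omega$. The law of total variance then shows that $\E[Z^n_t|\G_n]\to0$ in $L^2$. Consequently
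\[
\E[\Psi_2(Z^n)|\G_n]\to\E\Psi_2(\sigma_H\tilde W)\quad\text{in }L^1
\]
for every bounded continuous function $\Psi_2$ of finitely many values of the path. By \eqref{approx}, the conclusion of the lemma holds for products $\Psi_1(\omega)\Psi_2(z)$ with $\Psi_1$ bounded and $\F^B$-measurable.

Now let $\Psi$ be general. Proposition \ref{quad} and Kolmogorov's criterion give $\sup_n\|[Z^n]_\kappa\|_2<\infty$. So replacing $Z^n$ and $\tilde W$ by their interpolations on a fixed fine partition changes both sides by arbitrarily little in $L^1$, uniformly in $n$. We may thus assume that $z$ ranges over a finite-dimensional space. Take a finite partition of unity $(\varphi_j)$ on a large ball, with supports of small diameter around points $z_j$. By tightness and the Lipschitz property, replacing $\Psi(\omega,z)$ by $\sum_j\Psi(\omega,z_j)\varphi_j(z)$ again causes an arbitrarily small error, uniformly in $n$. This reduces the claim to the case of products.
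\end{proof}

\end{document}
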